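# From random turns to paid turns: phase transitions in stake-governed selection games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a selection game such as Hex, two players claim the input bits of an increasing Boolean function, whose output names the winner. In the stake-governed version, each player has a budget, and each move is awarded by a lottery weighted by the players' stakes. Fu, Hammond and Pete asked whether these games have pure equilibria, what the stakes are, and how the budget ratio interacts with the phase transition of the function.

We prove that, for every function of $N$ bits and every budget ratio, the odds of victory are within a factor $e(N+1)$ of the odds under product measure. A polynomial factor is unavoidable. A dimension-free form of the bound shows that the game has a sharp threshold exactly when the measure does, and at the same place. In particular, stake-governed Hex inherits the correlation-length exponent $4/3$ of planar percolation.

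We also find the order of noise in the lottery at which the two winning probabilities become uniformly close. At higher noise we solve every game exactly in pure strategies. Without noise, we show that large critical AND/OR trees have no pure equilibrium.

## Preface

Black and White play Hex on an $n\times n$ board, and they pay for their moves. Black starts with $\lambda$ units of money and White with one. Before each stone is placed, they simultaneously give up stakes $a$ and $b$. Black places the stone with probability $a/(a+b)$, and White does so otherwise. Money left at the end is worthless.

If the turns were instead assigned by a coin with odds $\lambda$, then Black would win with the probability of a percolation crossing [PSSW]. Two opposite guesses about the paid game suggest themselves.

- *A budget is nothing like a coin.* Moves differ greatly in importance. The poorer player can save her money and overwhelm her opponent at the few moments that matter, so a small edge in wealth should be worth little.
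- *A budget is exactly like a coin.* If both players always stake the same fraction of what they hold, then the ratio of their fortunes never changes, and every lottery has odds $\lambda$. Either player could enforce this by imitating the other.

The second guess overlooks that stakes are simultaneous. For some games its prediction is as wrong as possible: the coin makes Black almost sure to win, yet White is almost sure to win the paid game. Nevertheless, we will see that the error is always at most a polynomial factor in the odds, and this refutes the first guess. In Hex, an edge of $n^{-3/4+\varepsilon}$ wins with probability tending to one.

## 1. Introduction

This article has two aims. The first is to determine the phase transition of every stake-governed selection game. The second is to find out when such a game is close to its random-turn counterpart, and when it has a pure equilibrium. The problem of analysing these games was posed in [FHP, Section 7.9], with iterated majority, AND/OR trees and planar percolation as the proposed examples.

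### 1.1 Game setup

Let $f:\{0,1\}^N\to\{0,1\}$ be increasing and non-constant. We call its coordinates *cells*. A *position* $v$ declares each cell to be black (value $1$), white (value $0$) or free. Write $f_v$ for the induced function of the free cells. The position is *decided* if $f_v$ is constant.

Play starts with all cells free and stops at the first decided position. Black wins if the constant is $1$.

Black and White hold fortunes $A$ and $B$, initially $\lambda>0$ and $1$. At each turn they simultaneously choose stakes $a\in[0,A]$ and $b\in[0,B]$, which are then revealed and deducted.

The move is awarded by the two-parameter rule of [H], with $(\kappa,\rho)\in(0,1]^2$. With probability $\kappa$ a lottery is held, which Black wins with probability $a^\rho/(a^\rho+b^\rho)$. Otherwise a fair coin is tossed. The winner gives one free cell his or her colour. If $a=b=0$, the lottery is also a fair coin; this convention plays no role in our arguments.

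The case $\kappa=\rho=1$, described in the preface, is the *plain game*. Lowering either parameter adds noise.

A *pure* strategy is a measurable rule that chooses stakes and cells as a function of the history. A *mixed* strategy may also use private randomness. Let $M(\sigma,\tau)$ be the probability that Black wins when he plays $\sigma$ and White plays $\tau$. Set
$$
V^-(\lambda)=\sup_{\sigma\text{ pure}}\ \inf_\tau M(\sigma,\tau),\qquad
V^+(\lambda)=\inf_{\tau\text{ pure}}\ \sup_\sigma M(\sigma,\tau).
$$
The interval $[V^-,V^+]$ contains the upper and lower values in mixed strategies. It therefore contains Black's winning probability at every Nash equilibrium.

Let $\mathbb P_p$ be the product measure under which each cell is black with probability $p$. Define
$$
p(\lambda)=\frac{1-\kappa}{2}+\kappa\,\frac{\lambda^\rho}{1+\lambda^\rho},\qquad
h(\lambda)=\mathbb P_{p(\lambda)}(f=1),\qquad
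\operatorname{odds}t=\frac{t}{1-t}.
$$

### 1.2 Bidding for moves, in economics and mathematics

**Economics.** The lottery rule is Tullock's [T], and the study of multi-round races goes back to work such as that of Harris and Vickers [HV]. With fixed budgets, Klumpp, Konrad and Solomon [KKS] solved the contest for a majority of battles, where an even split of the budget is optimal. Klumpp [Kl] treated tug-of-war on an interval. In these games the winner of a round has no real choice of move.

**Mathematics and computer science.** In Richman games, the higher bidder moves and pays the opponent. They are equivalent to games with fair random turns [LLPSU]. Other auction rules have been related to random turns for mean-payoff objectives [AHI, AJZ]. For reachability objectives, [AJZ, Remark 4] records that no such equivalence is known beyond Richman bidding.

Peres, Schramm, Sheffield and Wilson [PSSW] proved that a random-turn selection game with bias $p$ has value $\mathbb P_p(f=1)$. Its optimal moves are the cells most likely to be pivotal.

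Fu, Hammond and Pete [FHP] brought the lottery rule to tug-of-war on trees. They solved a *leisurely* version, in which moves are cancelled at random, and gave examples where the solution takes another form without cancellation. Hammond [H] used the $(\kappa,\rho)$ rule to study a high-noise limit of tug-of-war on $\mathbb Z$ without budget constraints.

We use three ideas from this literature. The imitation argument in Lemma 6.1 and the form of the stake in Theorem 1.5 come from [FHP]. Bidding in proportion to the importance of a move, on a scale that is adjusted as the budgets evolve, is a feature of [AHI, AJZ].

### 1.3 The comparison theorem and phase transitions

Put
$$
\gamma=\frac{4\kappa\rho}{(1+\kappa)^2}\in[\kappa\rho,\rho].
$$
In the plain game, $\gamma=1$. Here is our principal result.

**Theorem 1.1.** *Let $f$, $(\kappa,\rho)\in(0,1]^2$ and $\lambda>0$ be arbitrary.*

1. *Whenever $0<\lambda_0<\lambda<\lambda_1$,*
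$$
\Big(1-\frac{\lambda_0}{\lambda}\Big)^{\gamma}\operatorname{odds}h(\lambda_0)\ \le\ \operatorname{odds}V^\pm(\lambda)\ \le\ \Big(1-\frac{\lambda}{\lambda_1}\Big)^{-\gamma}\operatorname{odds}h(\lambda_1).
$$
2. *We have*
$$
\big(e(N+1)\big)^{-\gamma}\ \le\ \frac{\operatorname{odds}V^\pm(\lambda)}{\operatorname{odds}h(\lambda)}\ \le\ \big(e(N+1)\big)^{\gamma}.
$$

The strategy behind the lower bound is explicit. In the plain game, Black finds a most pivotal cell $j$ under $\mathbb P_{p(\lambda_0)}$. He stakes
$$
\frac{\operatorname{Cov}(f_v,\omega_j)}{\operatorname{Var}(f_v)}\cdot(A-\lambda_0B),
$$
where $\omega_j$ is the value of that cell, and he claims $j$ if he wins. We call $A-\lambda_0B$ his *surplus*.

Say that functions $F_n:(0,\infty)\to[0,1]$ have a *sharp threshold at $\ell_n$* if $F_n(t\ell_n)$ tends to $1$ for each $t>1$ and to $0$ for each $t<1$. The *revealment* of an algorithm that computes $f$ by querying cells is the largest probability with which any one cell is queried.

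**Corollary 1.2.** *Consider the plain game.*

1. *Let $f_n$ be any increasing non-constant Boolean functions, and let $\ell_n>0$. If one of the sequences $h_n$, $V_n^-$, $V_n^+$ has a sharp threshold at $\ell_n$, then all three do.*
2. *Let $h(\lambda_c)=1/2$ and $\lambda>\lambda_c$. Suppose that, for each $p\in[p(\lambda_c),p(\lambda)]$, some randomized algorithm computes $f$ with revealment at most $\delta\le1$ under $\mathbb P_p$. Then*
$$
1-V^-(\lambda)\le \frac{2e}{\delta}\Big(\frac{\lambda_c}{\lambda}\Big)^{1/\delta}.
$$

Thus the critical budget ratio is $1$ for Hex and for iterated majority. For building a connected spanning subgraph of $K_n$, it is $(\log n)/n$.

By an *AND/OR tree* we mean a complete binary tree of even depth, with alternating gates and AND at the root. Its critical probability is $(3-\sqrt5)/2$ [PSSW, Section 5]. Its critical budget ratio is therefore $(\sqrt5-1)/2$.

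For Hex, the theorem also identifies the near-critical exponent.

**Corollary 1.3.** *Consider plain stake-governed Hex on the $n\times n$ board.*

1. *For fixed $\lambda>1$, we have $1-V_n^\pm(\lambda)=e^{-\Theta(n)}$.*
2. *For $0<\beta<3/4$, we have $1-V_n^\pm(1+n^{-\beta})=\exp\{-n^{1-4\beta/3+o(1)}\}$.*
3. *For $\beta>3/4$, we have $1-V_n^\pm(1+n^{-\beta})\ge n^{-3/4-o(1)}$.*

### 1.4 How much noise makes a budget act like a coin?

The answer is governed by the quantity $\kappa^2\rho\log N$.

**Theorem 1.4.** *Let $(\kappa,\rho)\in(0,1]^2$ and $N\ge1$.*

1. *For every $f$ and $\lambda$,*
$$
|V^\pm(\lambda)-h(\lambda)|\le 11\,\kappa\sqrt{\rho\log\big(e(N+1)\big)}.
$$
2. *There are universal constants $c,C>0$ and a function $f$ on $N$ cells with the following properties. First, $h(1)\ge1-CN^{-c\kappa^2\rho}$. Second, when $\lambda=1$, White has a mixed strategy against which Black wins with probability at most $CN^{-c\kappa^2\rho}$, however he plays.*

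So the worst-case gap between the two games tends to zero if $\kappa^2\rho\log N\to0$, and to one if $\kappa^2\rho\log N\to\infty$. For fixed $(\kappa,\rho)$, the second part shows that a power of $N$ is needed in Theorem 1.1(2), even for values in mixed strategies.

*Remark.* Let $r_n=(n^2\alpha_4(n))^{-1}=n^{-3/4+o(1)}$, where $\alpha_4$ is the critical four-arm probability. The crossing probability at $p=1/2+ur_n$ converges to a near-critical scaling function $F(u)$; see [GPS] and the appendix of [AS]. Theorem 1.4(1) transfers this limit to stake-governed Hex whenever $\kappa^2\rho\log n\to0$. For example, if $\kappa=r_n$ while $\lambda$ and $\rho$ are fixed, then
$$
V_n^\pm(\lambda)\longrightarrow F\Big(\frac12\cdot\frac{\lambda^\rho-1}{\lambda^\rho+1}\Big).
$$

### 1.5 Pure equilibria and their stakes

At a position $v$, let $I_j(\lambda)$ be the probability under $\mathbb P_{p(\lambda)}$ that the free cell $j$ is pivotal for $f_v$. Write $I=\max_jI_j$ and $T=\sum_jI_j$.

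**Theorem 1.5.** *Suppose that $3N\kappa\rho\le1$. Then $V^-(\lambda)=V^+(\lambda)=h(\lambda)$ for every $f$ and $\lambda$, and the game has the following pure Nash equilibrium. Each player stakes the fraction $I/T$ of his or her fortune, computed at the current ratio of fortunes. The winner of the turn claims a most pivotal cell, computed at the ratio that holds after the stakes are paid.*

Conventions for exhausted fortunes are given in the proof. Some noise is needed for a result of this kind, even for the standard examples.

**Theorem 1.6.** *Consider the plain game.*

1. *On every sufficiently deep AND/OR tree, the game with $\lambda=(\sqrt5-1)/2$ has no pure Nash equilibrium.*
2. *For Hex and iterated ternary majority, every sufficiently large board has a position from which the game with equal fortunes has no pure Nash equilibrium. Hence these games have no pure subgame-perfect equilibrium at $\lambda=1$.*

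### 1.6 Structure of the article

Part I compares the paid and random-turn games. Section 2 collects tools, Section 3 proves Theorem 1.1 and its corollaries, and Section 4 proves Theorem 1.4. Part II concerns equilibria, with Theorems 1.5 and 1.6 proved in Sections 5 and 6. The Epilogue records what remains open.

# Part I. Comparison with random turns

## 2. Some basic symmetries and tools

### 2.1 Scaling and colour reversal

Multiplying both fortunes by a constant does not change the game. Exchanging the colours replaces $f(\omega)$ by $1-f(\mathbf 1-\omega)$ and $\lambda$ by $1/\lambda$. Since $p(1/\lambda)=1-p(\lambda)$, each guarantee that we prove for Black has a counterpart for White.

### 2.2 One move and one lottery

Fix $p\in[0,1]$ and an undecided position $v$. Write $h=h_v=\mathbb P_p(f_v=1)$. Colouring cell $j$ black changes $h$ to $h+(1-p)I_j$, and colouring it white changes $h$ to $h-pI_j$. Set
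$$
h^+=h+(1-p)I,\qquad h^-=h-pI,\qquad\text{so that}\qquad h=ph^++(1-p)h^-. \tag{2.1}
$$
Black reaches $h^+$ by claiming a most pivotal cell, while no move of White leads below $h^-$.

Call a cell *relevant* if $f_v$ depends on it. For $p\in(0,1)$, we have $0<h<1$, and $I_j>0$ exactly when $j$ is relevant. An argument $\lambda\in[0,\infty]$ attached to any of these quantities means that $p=p(\lambda)$.

Now fix $\lambda_0>0$ and put $\pi=\lambda_0^\rho/(1+\lambda_0^\rho)$. Given stakes $a>0$ and $b\ge0$, let $x=\lambda_0b/a$. Black wins the lottery with probability
$$
\pi_x=\frac{\pi}{1+(1-\pi)(x^\rho-1)}. \tag{2.2}
$$
If his stake is $a=\theta S$, where $S=A-\lambda_0B$ is his surplus, then his new surplus is
$$
S'=S-a+\lambda_0b=S\big(1+\theta(x-1)\big). \tag{2.3}
$$
Concavity of $x\mapsto x^\rho$ gives
$$
1+t(x^\rho-1)\le\big(1+t(x-1)\big)^\rho\qquad\text{for }t\in[0,1]\text{ and }x\ge0. \tag{2.4}
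$$

### 2.3 Dependence on the budget ratio

Write $y=\log\lambda$ and $\xi=\tanh(\rho y/2)$. Then $p=(1+\kappa\xi)/2$ and $\dot p:=dp/dy=\kappa\rho(1-\xi^2)/4$. Hence
$$
\frac{d}{dy}\log\dot p=-\rho\xi,\qquad
\frac{d}{dy}\log\operatorname{odds}p=\kappa\rho\,\frac{1-\xi^2}{1-\kappa^2\xi^2}\le\kappa\rho. \tag{2.5}
$$

**Lemma 2.1.** *Consider a product measure on at most $N$ cells. Suppose that some cells share a parameter $p\in(0,1)$, while the others have fixed parameters in $(0,1)$. For non-empty events $E$ and $F$, the derivative of $\log(\mathbb P(E)/\mathbb P(F))$ with respect to $\log\operatorname{odds}p$ lies in $[-N,N]$.*

**Proof.** The ratio is a quotient of two non-zero polynomials in $t=\operatorname{odds}p$, each with non-negative coefficients and degree at most $N$. Any such polynomial $P$ satisfies $0\le tP'(t)/P(t)\le N$. ∎

Apply the lemma to $\{f=1\}$ and $\{f=0\}$. Using (2.5) and $N\log(1+1/N)\le1$, we obtain
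$$
\operatorname{odds}h\Big(\frac{N\lambda}{N+1}\Big)\ge e^{-\kappa\rho}\operatorname{odds}h(\lambda). \tag{2.6}
$$

## 3. The surplus strategy

White can lower Black's odds by outspending him, but by (2.3) she then raises his surplus. We choose $\theta$ so that the second effect compensates for the first, whatever she stakes.

### 3.1 The one-turn inequality

**Lemma 3.1.** *Let $0\le r<u\le1$ and $\alpha\in(0,1]$ satisfy $r\ge(1-\alpha)u$. Set $\theta=(u-r)/\alpha$. Then $0<\theta\le u$ and, for all $x\ge0$,*
$$
\frac{1+u(x^\rho-1)}{1+r(x^\rho-1)}\le\big(1+\theta(x-1)\big)^{\alpha\rho}.
$$

**Proof.** The bounds on $\theta$ are immediate. For $z>-1$, let
$$
H(z)=\alpha\log(1+\theta z)-\log(1+uz)+\log(1+rz).
$$
Then $H(0)=0$. Since $\alpha\theta=u-r$,
$$
H'(z)=(u-r)\,z\,\frac{(u-\theta)+r(1+uz)}{(1+\theta z)(1+uz)(1+rz)}.
$$
The fraction is non-negative, so $H\ge0$. For $x>0$, take $z=x^\rho-1$ and apply (2.4) with $t=\theta$. The case $x=0$ follows by continuity. ∎

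### 3.2 The submartingale

**Proposition 3.2.** *Let $\lambda_0>0$. Start from an undecided position $v_0$, with fortunes satisfying $A_0>\lambda_0B_0\ge0$. Black has a pure strategy under which his odds of winning are at least*
$$
(1-\lambda_0B_0/A_0)^\gamma\operatorname{odds}h_{v_0}(\lambda_0),
$$
*against every strategy of White.*

**Proof.** Throughout, $h$, $h^\pm$ and $I$ are computed at $\lambda_0$. Put $\alpha=4\kappa/(1+\kappa)^2$, so that $\gamma=\alpha\rho$.

*The stake.* At an undecided position, define
$$
g^\pm=\frac{1\pm\kappa}{2}\,h^++\frac{1\mp\kappa}{2}\,h^-.
$$
Then $g^-<g^+$, and $h=\pi g^++(1-\pi)g^-$ by (2.1). It follows that the numbers
$$
r=\frac{(1-\pi)g^-}{h},\qquad u=\frac{(1-\pi)(1-g^-)}{1-h}
$$
satisfy $0\le r<u\le1$. Comparing the coefficients in $g^+$ and $g^-$ gives
$$
g^-\ge\frac{1-\kappa}{1+\kappa}\,g^+,\qquad 1-g^+\ge\frac{1-\kappa}{1+\kappa}\,(1-g^-).
$$
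Since $h\le g^+$, we deduce that
$$
\frac ru=\frac{g^-}{h}\cdot\frac{1-h}{1-g^-}\ge\Big(\frac{1-\kappa}{1+\kappa}\Big)^2=1-\alpha.
$$
Lemma 3.1 therefore applies, with
$$
\theta=\frac{u-r}{\alpha}=\frac{(1+\kappa)^2}{4}\cdot\frac{\pi(1-\pi)I}{h(1-h)}.
$$
When his surplus is $S>0$, Black stakes $\theta S$. He can afford this, since $\theta S\le S\le A$. If he wins the move, he claims a most pivotal cell.

*One turn.* Condition on the past and on White's stake, and let $x$ be as in Section 2.2. Let $h'$ be the value of $h$ after the move. By (2.2), the conditional mean of $h'$ is at least
$$
m:=\pi_xg^++(1-\pi_x)g^-=\frac{h\,\big(1+r(x^\rho-1)\big)}{1+(1-\pi)(x^\rho-1)}.
$$
In the same way,
$$
1-m=\frac{(1-h)\big(1+u(x^\rho-1)\big)}{1+(1-\pi)(x^\rho-1)}.
$$
By (2.3), the new surplus $S'$ is positive unless $x=0$ and $\theta=1$. In that exceptional case $u=1$, so $m=1$, and Black wins the game at this turn with certainty. In every other case, Lemma 3.1 and (2.3) yield
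$$
(S')^\gamma\operatorname{odds}m\ \ge\ S^\gamma\operatorname{odds}h, \tag{3.1}
$$
where $\operatorname{odds}1=\infty$.

*The potential.* For $0<S\le A_0$, define
$$
\Phi(h,S)=\frac{th}{1-(1-t)h},\qquad t=(S/A_0)^\gamma,
$$
and set $\Phi(1,0)=1$. The surplus never exceeds $A_0$, so $\Phi$ is defined throughout play.

For $S>0$ we have $\operatorname{odds}\Phi=t\operatorname{odds}h$. Because $t\le1$, the map $h\mapsto\Phi(h,S)$ is increasing and convex on $[0,1]$. The stakes determine $S'$, so Jensen's inequality and (3.1) give, conditionally,
$$
\mathbb E\,\Phi(h',S')\ge\Phi(m,S')\ge\Phi(h,S).
$$
This also holds in the exceptional case. Thus $\Phi$ is a bounded submartingale.

The game ends within $N$ turns, at which point $\Phi$ is the indicator that Black has won. So he wins with probability at least the initial value of $\Phi$, whose odds are as stated. ∎

**Proof of Theorem 1.1: (1).** The lower bound on $V^-$ is Proposition 3.2 with $(A_0,B_0)=(\lambda,1)$. Colour reversal gives the upper bound on $V^+$, and $V^-\le V^+$.

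**(2).** Take $\lambda_0=N\lambda/(N+1)$, and use (2.6) together with $\kappa\rho\le\gamma$. This gives the lower bound. Colour reversal gives the upper bound. ∎

*Remark.* The same proof treats the leisurely rule of [FHP], in which each move of the plain game takes place only with probability $\varepsilon$. Use $g^\pm=(1-\varepsilon)h+\varepsilon h^\pm$. Then $g^-\ge(1-\varepsilon)h$ and $1-g^-\le(1+\varepsilon\lambda_0)(1-h)$, and the game ends almost surely. So Proposition 3.2 holds with the exponent $\varepsilon(1+\lambda_0)/(1+\varepsilon\lambda_0)$.

### 3.3 Sharp thresholds and Hex

**Proof of Corollary 1.2: (1).** Fix $0<s<t$ and let $K=(1-s/t)^{-1}$. By Theorem 1.1(1),
$$
\operatorname{odds}h_n(s\ell_n)\le K\operatorname{odds}V_n^\pm(t\ell_n),\qquad
\operatorname{odds}V_n^\pm(s\ell_n)\le K\operatorname{odds}h_n(t\ell_n).
$$
Taking $1<s<t$ transfers convergence to one in both directions. Taking $s<t<1$ does the same for convergence to zero.

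**(2).** The OSSS inequality ([OSSS]; see also [DRT, Theorem 1.1]) says that an increasing Boolean function with an algorithm of revealment $\delta$ satisfies $\operatorname{Var}_p(f)\le\delta\,p(1-p)\,T$. Russo's formula gives $\frac{d}{dp}\mathbb P_p(f=1)=T$. Hence the derivative of $\log\operatorname{odds}h$ with respect to $\log\lambda$ is at least $1/\delta$ on the range considered.

If $\lambda<(1+\delta)\lambda_c$, the asserted bound exceeds one. Otherwise, take $\lambda_0=\lambda/(1+\delta)$ in Theorem 1.1(1). This gives
$$
\operatorname{odds}V^-(\lambda)\ge\frac{\delta}{1+\delta}\,(1+\delta)^{-1/\delta}\Big(\frac{\lambda}{\lambda_c}\Big)^{1/\delta}\ge\frac{\delta}{2e}\Big(\frac{\lambda}{\lambda_c}\Big)^{1/\delta}. \qquad ∎
$$

**Proof of Corollary 1.3.** Let $L(p)$ be the characteristic length of site percolation on the triangular lattice. We use two known facts. First, by [Ke] and [SW],
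$$
L(p)=|p-1/2|^{-4/3+o(1)}\qquad\text{as }p\to1/2.
$$
Second, for $1/2<p\le3/4$ and all $n$,
$$
c\,e^{-Cn/L(p)}\le\mathbb P_p(\text{White crosses the }n\times n\text{ board})\le C\,e^{-cn/L(p)}. \tag{3.2}
$$
The upper bound is the uniform exponential decay lemma of [N, Section 7], which holds for every $p>1/2$. The lower bound follows from the Russo–Seymour–Welsh estimates below $L(p)$ (see [N]), by joining $O(1+n/L(p))$ crossings with the Harris inequality.

For fixed $\lambda>1$, White's crossing probability is at least $(1-p)^n$, so it is $e^{-\Theta(n)}$. For $\lambda=1+n^{-\beta}$, we have $n/L(p(\lambda))=n^{1-4\beta/3+o(1)}$. Parts (1) and (2) now follow from Theorem 1.1(2), because the factor $e(n^2+1)$ is negligible on these scales.

For part (3), take $\lambda_1=1+n^{-\beta'}$ with $3/4<\beta'<\beta$. By (3.2), $\operatorname{odds}h_n(\lambda_1)$ is bounded. Theorem 1.1(1) gives $\operatorname{odds}V_n^+(1+n^{-\beta})=O(n^{\beta'})$, and $\beta'$ may be arbitrarily close to $3/4$. ∎

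## 4. The noise threshold

### 4.1 Conceding the large moves

When $\kappa$ is small, Black can afford to stake nothing on the most influential moves. The loss is covered by a convex potential, which gains from the variance of such moves.

**Proof of Theorem 1.4(1).** Put $\Lambda=\log(e(N+1))$ and $D=\kappa\sqrt{\rho\Lambda}$. Note that a probability is a $\tfrac14$-Lipschitz function of its log-odds. If $\kappa>1/2$, then Theorem 1.1(2) gives
$$
|V^\pm-h|\le\min\{1,\rho\Lambda/4\}\le\tfrac12\sqrt{\rho\Lambda}\le D.
$$
The assertion is trivial if $11D>1$. So assume that $\kappa\le1/2$ and that $\eta:=11D\le1$.

Set $\lambda_0=N\lambda/(N+1)$ and $\zeta=2\kappa\sqrt{\rho/\Lambda}$, so that $\eta\zeta=22\kappa^2\rho$. Compute $h$ and $I$ at $\lambda_0$, and define
$$
\varphi(h)=h-\eta h(1-h),\qquad Y=\varphi(h)+\zeta\log(S/\lambda).
$$
The function $\varphi$ is convex, with $0<\varphi'<2$ on $(0,1)$. Black always claims a most pivotal cell. We choose his stakes so that $S$ stays positive and $Y$ is a submartingale.

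*Small moves: $2\kappa\rho I\le\zeta$.* Let $t=\varphi'(h)\kappa\rho\pi I/\zeta\in(0,1)$. Black stakes $t(1-\pi)S$. Write $z=(1-\pi)(x-1)>-1$, so that $S'=S(1+tz)>0$.

By (2.2), (2.4) and the inequality $1-1/Z\le\log Z$, we have $\pi-\pi_x\le\pi\rho\log(1+z)$. The conditional mean of $h'-h$ is at least $-\kappa I(\pi-\pi_x)$. By convexity of $\varphi$, the conditional mean increment of $Y$ is therefore at least
$$
\zeta\big(\log(1+tz)-t\log(1+z)\big).
$$
This is non-negative, by concavity of the logarithm.

*Large moves: $2\kappa\rho I>\zeta$.* Black stakes nothing, so $S'\ge S$. He wins the move with some probability $q\in[\frac{1-\kappa}2,\frac{1+\kappa}2]$. Thus $|q-p(\lambda_0)|\le\kappa$ and $q(1-q)\ge3/16$. Since $\varphi$ is quadratic,
$$
q\varphi(h^+)+(1-q)\varphi(h^-)=\varphi\big(h+(q-p(\lambda_0))I\big)+\eta q(1-q)I^2\ge\varphi(h)-2\kappa I+\tfrac{3}{16}\eta I^2.
$$
The last expression is at least $\varphi(h)$, because $\eta I>\eta\zeta/(2\kappa\rho)=11\kappa$.

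So $Y$ is a submartingale. Since $S\le\lambda$, its final value is at most the indicator that Black wins. Using (2.6), we conclude that
$$
V^-(\lambda)\ge h(\lambda_0)-\frac\eta4-\zeta\log(N+1)\ge h(\lambda)-\frac{\kappa\rho}4-\frac{11D}{4}-2D\ge h(\lambda)-5D.
$$
Colour reversal completes the proof. ∎

### 4.2 A gate and a field

We now build a game in which Black must carry both a small *gate* and a large *field*. White fights for the gate with stakes of random orders of magnitude. If Black bids well below her, he loses the gate. If he ever bids well above her, he is left too poor to carry the field.

**Proof of Theorem 1.4(2).** By enlarging $C$, we may assume that $\kappa^2\rho\log N$ exceeds a large universal constant. Then $N$ is large and $\kappa\rho\ge1/\log N$. Put
$$
k=\Big\lfloor\frac{\rho\log N}{1000}\Big\rfloor\ge\frac{\rho\log N}{2000},\qquad R=16^{1/\rho},\qquad\delta=N^{-1/8}.
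$$
The gate has $k$ cells, and the field has the remaining $N-k$. Let $f=1$ when the black cells make up at least a fraction $1/2-\kappa/8$ of the gate and at least a fraction $1/2-N^{-1/4}$ of the field. Hoeffding's inequality gives
$$
h(1)\ge1-e^{-\kappa^2k/32}-e^{-\sqrt N}. \tag{4.1}
$$

Let $U_1,\dots,U_k$ be independent and uniform on $\{1,\dots,16\}$. At turn $t\le k$, White stakes
$$
b_t=\delta R^{\,2(16(t-1)+U_t)},
$$
and she claims a free gate cell if she wins. Such a cell exists, since fewer than $k$ moves have been made. We have $b_{t+1}\ge R^2b_t$, so her total outlay through turn $t$ is at most $2b_t$. She can afford this, since $b_k\le\delta R^{32k}\le N^{-1/40}$.

Say that Black *overbids* at turn $t$ if his stake $a_t$ exceeds $Rb_t$. White follows the rule above until the first overbid. Black cannot win within $k$ turns, since he needs many more than $k$ field cells.

*If Black does not overbid.* Let $X_t$ be the indicator that turn $t$ is played, that no overbid occurs at or before it, and that Black wins it. Condition on the past and on $a_t$. The variable $U_t$ is still uniform, and at most one of its values gives $b_t/R<a_t\le Rb_t$. When $a_t\le b_t/R$, Black wins the lottery with probability at most $R^{-\rho}=1/16$. So the conditional probability that $X_t=1$ is at most
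$$
\frac{1-\kappa}2+\kappa\Big(\frac1{16}+\frac1{16}\Big)=\frac12-\frac{3\kappa}8.
$$
If there is no overbid and $\sum_tX_t<(1/2-\kappa/8)k$, then White wins by blocking the gate. By stochastic domination and Hoeffding's inequality, the probability that Black wins without overbidding is at most $e^{-\kappa^2k/8}$.

*If Black overbids.* After a first overbid at turn $t$, the ratio of fortunes is at most
$$
\frac{1-Rb_t}{1-2b_t}\le1-(R-2)b_t\le1-32\delta.
$$
Put $\lambda_1=1-16\delta$. Since $\lambda_1^\rho\le1-16\rho\delta$, we have
$$
p(\lambda_1)\le\tfrac12-4\kappa\rho\delta\le\tfrac12-3N^{-1/4}.
$$
Black holds at most $k$ field cells at the current position $v$. Hoeffding's inequality therefore gives $h_v(\lambda_1)\le e^{-\sqrt N}$.

Unless she has already won, White now switches to the colour-reversed strategy of Proposition 3.2, with reference ratio $\lambda_1$. This holds Black's conditional winning probability to at most $(16\delta)^{-1}\cdot2e^{-\sqrt N}\le1/N$.

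In total, Black wins with probability at most $e^{-\kappa^2k/8}+1/N$. This bound and (4.1) prove the assertion. ∎

# Part II. Pure equilibria

## 5. The exact solution at high noise

Assume in this section that $3N\kappa\rho\le1$. The stake $I/T$ is the solution of a first-order condition. Our task is to show that it also withstands large deviations by the opponent.

Fix a position $v$ with at least two relevant cells, and let $j$ be one of them. Let $G_j(w,y)$ be the probability that $f_v=1$ when cell $j$ is black with probability $p(e^w)$ and the other free cells are black with probability $p(e^y)$, all independently. Both partial derivatives of $G_j$ are positive. Define
$$
\Psi_j=\log\frac{\partial_yG_j}{\partial_wG_j}.
$$

**Lemma 5.1.** *Both partial derivatives of $\Psi_j$ lie in $[-1,1]$.*

**Proof.** By Russo's formula,
$$
e^{\Psi_j}=\frac{\dot p(y)}{\dot p(w)}\sum_{i\ne j}\frac{\mathbb P(i\text{ is pivotal})}{\mathbb P(j\text{ is pivotal})},
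$$
where the sum is over relevant cells. The logarithmic derivative of a sum of positive terms is an average of their logarithmic derivatives. So Lemma 2.1 and (2.5) bound the absolute value of either partial derivative by
$$
\rho|\xi|+\frac13\cdot\frac{1-\xi^2}{1-\kappa^2\xi^2},
$$
where $\xi$ is evaluated at the variable in question.

If $\kappa\le1/2$, the second term is at most $\frac89(1-|\xi|)$. If $\kappa>1/2$, then $\rho\le2\kappa\rho\le2/3$, and the second term is at most $1/3$. In both cases the sum is at most one. ∎

**Lemma 5.2.** *Let $\lambda=A/B\in(0,\infty)$ and $s=I(\lambda)/T(\lambda)\in(0,1)$. Suppose that Black stakes $sA$ and that White stakes any amount. Let $q$ be the probability that Black wins the move, and let $\lambda'$ be the new ratio of fortunes. Then*
$$
q\,h_v^+(\lambda')+(1-q)\,h_v^-(\lambda')\ge h_v(\lambda). \tag{5.1}
$$

**Proof.** Write White's stake as $xsB$, with $x\in[0,1/s]$. The left side of (5.1) is continuous in $x$, so we may assume that $0<x<1/s$. Put
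$$
w(x)=\log\frac{\lambda}{x},\qquad y(x)=\log\frac{\lambda(1-s)}{1-sx}.
$$
Then $q=p(e^{w(x)})$ and $\lambda'=e^{y(x)}$.

For a relevant cell $j$, let $\phi_j(x)=G_j(w(x),y(x))$, so that $\phi_j(1)=h_v(\lambda)$. The derivative
$$
\phi_j'(x)=\frac{s}{1-sx}\,\partial_yG_j-\frac1x\,\partial_wG_j
$$
has the sign of
$$
\Gamma_j(x)=\Psi_j\big(w(x),y(x)\big)+y(x)-w(x)+\log\frac{s}{1-s}.
$$
Since $y(x)$ increases and $w(x)$ decreases, Lemma 5.1 shows that $\Gamma_j$ is non-decreasing. Moreover, with influences computed at $\lambda$,
$$
\Gamma_j(1)=\log\frac{T-I_j}{I_j}+\log\frac{I}{T-I}\ge0,
$$
with equality when $j$ is most pivotal. Two conclusions follow.

- If $x\ge1$, then $\phi_j(x)\ge h_v(\lambda)$ for every relevant $j$.
- If $x\le1$, then $\phi_j(x)\ge h_v(\lambda)$ for every $j$ that is most pivotal at $\lambda$.

Now $\phi_j(x)=h_v(\lambda')+(q-p(\lambda'))I_j(\lambda')$. The left side of (5.1) is the same expression with $I(\lambda')$ in place of $I_j(\lambda')$.

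If $x\ge1$, that left side equals $\phi_j(x)$ for a cell that is most pivotal at $\lambda'$, and the first conclusion applies. If $x<1$, then $q>p(\lambda')$. The left side is then at least $\phi_j(x)$ for every $j$, and the second conclusion applies. ∎

**Proof of Theorem 1.5.** We first complete the description of Black's strategy. If White has no money, he stakes half of his fortune. If only one cell is relevant, he claims that cell whenever he wins the move. If he has no money, he stakes zero and chooses cells by any fixed rule.

We claim that, from any position $v$ with $A>0$ and $B\ge0$, he wins with probability at least $h_v(A/B)$. We induct on the number of free cells. The claim is clear at decided positions. There are three other cases.

- If $B=0$, Black wins the move with probability $p(\infty)$ and keeps a positive fortune. The claim follows from (2.1) and the inductive hypothesis.
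- If $B>0$ and only one cell is relevant, then $I/T=1$ and Black stakes everything. He wins the move, and with it the game, with probability at least $p(A/B)=h_v(A/B)$.
- Otherwise Black keeps a positive fortune, and the claim follows from Lemma 5.2 and the inductive hypothesis.

By colour reversal, White's corresponding strategy holds Black to $h(\lambda)$. The two strategies therefore form a Nash equilibrium with this value. ∎

## 6. Failure of pure equilibrium in the plain game

Throughout this section $\kappa=\rho=1$. Write $W_v(\lambda)$ for the value $V^-$ of the game started from $v$ with fortunes $(\lambda,1)$, where $\lambda\ge0$.

For undecided $v$, let $W_v^+(\lambda)$ be the maximum of $W_{v'}(\lambda)$ over the positions $v'$ that Black can reach in one move. Let $W_v^-(\lambda)$ be the minimum over those that White can reach.

A pure strategy of Black fixes his first stake $a$. For any reply $b\in[0,1)$ with $a+b>0$, the strategy guarantees at most
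$$
\frac{a}{a+b}\,W_v^+(\lambda')+\frac{b}{a+b}\,W_v^-(\lambda'),\qquad\lambda'=\frac{\lambda-a}{1-b}. \tag{6.1}
$$

### 6.1 Deficient positions

Call $v$ *deficient at $\lambda$* if $W_v(\lambda)<h_v(\lambda)$.

**Lemma 6.1.**

1. *We always have $W_v(\lambda)\le h_v(\lambda)$. If $\lambda>0$ and $v$ is deficient at $\lambda$, then the game from $v$ has no pure Nash equilibrium.*
2. *Fix $\lambda>0$, and let $v$ have at least two relevant cells. Suppose that, for one of the two colours, giving that colour to any most pivotal cell produces a deficient position. Then $v$ is deficient.*

**Proof: (1).** We induct on the number of free cells, the claim being clear at decided positions. Let $v$ be undecided, write $p=p(\lambda)$, and apply (6.1) as follows.

- If $0<a<\lambda$, take $b=a/\lambda$. Then $\lambda'=\lambda$.
- If $a=0$, let $b\downarrow0$. By induction and the continuity of $h_v^-$, the guarantee is at most $h_v^-(\lambda)$.
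- If $a=\lambda>0$, let $b\uparrow1$. Then $\lambda'=0$. By induction, the guarantee is at most $p\chi_v$, where $\chi_v$ is the indicator that Black can win in one move.

Thus
$$
W_v(\lambda)\le\max\big\{\,pW_v^+(\lambda)+(1-p)W_v^-(\lambda),\ \ h_v^-(\lambda),\ \ p\chi_v\,\big\}. \tag{6.2}
$$
Each term is at most $h_v(\lambda)$, the first by induction and (2.1).

Colour reversal now gives $V^+\ge h_v$ for the game from $v$. At a deficient position we therefore have $V^-<V^+$. A pure equilibrium would force these two values to be equal.

**(2).** We show that each term in (6.2) is strictly less than $h_v(\lambda)$. The second term is, because $I>0$.

If $\chi_v=1$, then $f_v\ge\omega_j$ for some cell $j$. We have $f_v\ne\omega_j$, since two cells are relevant, and so $p<h_v(\lambda)$. This deals with the third term.

For the first term, suppose that the colour in the hypothesis is white. Then $W_v^-<h_v^-$. If instead it is black, then $W_v^+<h_v^+$: the most pivotal cells lead to deficient positions, and all other cells lead to positions whose $h$-value is below $h_v^+$. In either case, (2.1) gives strict inequality. ∎

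**Lemma 6.2.** *Fix $\lambda>0$. Let $g_n$ be increasing Boolean functions such that $\mathbb P_{p(\lambda)}(g_n=1)$ is bounded away from zero, while $\mathbb P_{p(\lambda')}(g_n=1)\to0$ for every $\lambda'<\lambda$. Suppose that $f_{v_n}=\omega_0\wedge g_n$, where $g_n$ does not depend on the cell $0$. Then $W_{v_n}(\lambda)\to0$. In particular, $v_n$ is deficient for large $n$.*

**Proof.** Fix $\varepsilon\in(0,\lambda)$. If Black's first stake is at most $\varepsilon$, let White stake $1/2$. With probability at least $1-2\varepsilon$ she wins the move, and then wins the game by claiming cell $0$.

If his stake exceeds $\varepsilon$, let her stake zero. By (6.1), Lemma 6.1(1) and (2.1), his guarantee is at most
$$
h^+_{v_n}(\lambda-\varepsilon)\le\frac{h_{v_n}(\lambda-\varepsilon)}{p(\lambda-\varepsilon)}\longrightarrow0.
$$
So $\limsup_nW_{v_n}(\lambda)\le2\varepsilon$, and $\varepsilon$ is arbitrary. Meanwhile $h_{v_n}(\lambda)$ is bounded away from zero. ∎

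### 6.2 The three examples

**Proof of Theorem 1.6(2).** In Hex, let Black be the player who connects left to right. Colour the first column white, except for one free cell, and colour the second column black. The resulting function is $\omega_0\wedge g_n$, where $g_n$ indicates a black crossing of the remaining $n-2$ columns. This event has probability at least $1/2$ at $p=1/2$. Its probability tends to zero for each $p<1/2$. So Lemma 6.2 applies at $\lambda=1$.

In iterated majority, colour one subtree of the root white and leave a second untouched. In the third, choose a branch. At each gate on this branch, colour one of the two side subtrees black and the other white. The resulting function is $\omega_0\wedge g_n$, where $g_n$ is iterated majority with one level fewer. Lemma 6.2 applies again.

In both cases, Lemma 6.1(1) rules out a pure equilibrium from the position. These positions can be reached with equal positive fortunes, so no pure subgame-perfect equilibrium exists. ∎

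**Proof of Theorem 1.6(1).** We use the following theorem from [PSSW, Section 5]. Suppose that only most pivotal leaves of an AND/OR tree are played, at a fixed $p\in(0,1)$. Once a move has been made below a vertex, all later moves are made below that vertex until its value is determined.

Consider plays in which the leftmost relevant leaf is always chosen. We claim that, at each stage of such a play, this leaf is most pivotal, and that all most pivotal leaves are equivalent under symmetries of the position.

At the start, all leaves are equivalent. At a later stage, let $z$ be the lowest undetermined vertex above the last move. Its left child is determined, and the subtree of its right child is untouched. By induction and the quoted theorem, every most pivotal leaf lies in that subtree. The leaves of the subtree are all equivalent, and they include the leftmost relevant leaf. This proves the claim.

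Now follow the rightmost branch of the left half of the tree. We choose the colours in the play so that each subtree hanging to the left of this branch takes the value that does not determine its parent. That value is $1$ below an AND gate and $0$ below an OR gate. To achieve it, give the required colour to every leaf played in the subtree.

This play reaches a position with function $\omega_0\wedge g$. Here $0$ is the last leaf of the branch, and $g$ is computed by the untouched right half of the tree.

At $\lambda=(\sqrt5-1)/2$ we have $p(\lambda)=(3-\sqrt5)/2$. This is the unique fixed point in $(0,1)$ of the two-level recursion $p\mapsto(2p-p^2)^2$, and smaller starting values iterate to zero. The probability that $g=1$ is the square root of the corresponding probability for the whole tree. It thus equals $\sqrt{p(\lambda)}$ at $\lambda$, and tends to zero with the depth at any smaller ratio. By Lemma 6.2, the position reached is deficient when the depth is large.

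Finally, apply Lemma 6.1(2) backwards along the play. Its hypothesis holds at each step, because all most pivotal leaves are equivalent. So the initial position is deficient, and Lemma 6.1(1) completes the proof. ∎

## Epilogue: Directions

Three questions are left open.

*Inside the critical window.* For plain Hex, we have not determined the limiting value when $\lambda-1$ is of order $n^{-3/4}$. We do not know whether it equals the near-critical crossing probability. Theorem 1.4(2) shows that no approximation valid for all increasing functions can settle this.

*The best exponent.* In the plain game, the worst-case ratio of odds lies between $N^c$ and $e(N+1)$ for large $N$. The correct power is unknown, and it may differ between pure and mixed strategies.

*The empty board.* For Hex and iterated majority, we have excluded pure subgame-perfect equilibria. To exclude every pure Nash equilibrium by our method, one would need to reach a deficient position using only most pivotal moves.

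## Glossary of notation

| Symbol | Meaning |
|---|---|
| $f,\ v,\ f_v$ | the function, a position, and the induced function |
| $A,\ B,\ \lambda$ | the fortunes of Black and White, and their ratio |
| $\kappa,\ \rho$ | the probability of a lottery, and its exponent |
| $p(\lambda)$ | Black's chance of moving when the stakes have ratio $\lambda$ |
| $h,\ h^\pm$ | the random-turn value, and its value after a best move by Black or White |
| $V^\pm$ | the upper and lower values in pure strategies |
| $I_j,\ I,\ T$ | the influence of cell $j$, the largest influence, and the total influence |
| $S$ | the surplus $A-\lambda_0B$ |
| $\gamma$ | the exponent $4\kappa\rho/(1+\kappa)^2$ |

## References

[AHI] G. Avni, T. A. Henzinger and R. Ibsen-Jensen. Infinite-duration poorman-bidding games. *Proc. WINE*, 2018.

[AJZ] G. Avni, I. Jecker and Đ. Žikelić. Infinite-duration all-pay bidding games. *Proc. SODA*, 2021. arXiv:2005.06636.

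[AS] D. Ahlberg and J. E. Steif, with an appendix by G. Pete. Scaling limits for the threshold window: when does a monotone Boolean function flip its outcome? arXiv:1405.7144.

[DRT] H. Duminil-Copin, A. Raoufi and V. Tassion. Sharp phase transition for random-cluster and Potts models via decision trees. *Ann. of Math.* 189 (2019).

[FHP] Y. Fu, A. Hammond and G. Pete. Stake-governed tug-of-war and the biased infinity Laplacian. arXiv:2206.08300.

[GPS] C. Garban, G. Pete and O. Schramm. The scaling limits of near-critical and dynamical percolation. *J. Eur. Math. Soc.* 20 (2018).

[H] A. Hammond. From tug-of-war to Brownian Boost: explicit ODE solutions for player-funded stochastic-differential games. arXiv:2510.07682.

[HV] C. Harris and J. Vickers. Racing with uncertainty. *Rev. Econom. Stud.* 54 (1987).

[Ke] H. Kesten. Scaling relations for 2D-percolation. *Comm. Math. Phys.* 109 (1987).

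[KKS] T. Klumpp, K. A. Konrad and A. Solomon. The dynamics of majoritarian Blotto games. *Games Econom. Behav.* 117 (2019).

[Kl] T. Klumpp. Colonel Blotto's tug of war. University of Alberta Working Paper 2021-03.

[LLPSU] A. Lazarus, D. Loeb, J. Propp, W. Stromquist and D. Ullman. Combinatorial games under auction play. *Games Econom. Behav.* 27 (1999).

[N] P. Nolin. Near-critical percolation in two dimensions. *Electron. J. Probab.* 13 (2008).

[OSSS] R. O'Donnell, M. Saks, O. Schramm and R. Servedio. Every decision tree has an influential variable. *Proc. FOCS*, 2005.

[PSSW] Y. Peres, O. Schramm, S. Sheffield and D. B. Wilson. Random-turn Hex and other selection games. *Amer. Math. Monthly* 114 (2007).

[SW] S. Smirnov and W. Werner. Critical exponents for two-dimensional percolation. *Math. Res. Lett.* 8 (2001).

[T] G. Tullock. Efficient rent seeking. In *Toward a Theory of the Rent-Seeking Society*, Texas A&M University Press, 1980.
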